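\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Smooth approximation of finite energy maps\\ in the Skyrme and Faddeev models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ map a compact $3$-manifold to a closed manifold, with $du$ and its $2\times2$ minors in $L^2$. We prove that $u$ is a strong $W^{1,2}$ limit of smooth maps whose $2\times 2$ minors converge in $L^{3/2}$ and whose $3\times3$ minors converge in $L^1$. The exponent $3/2$ is the least one that controls the degree and the Hopf invariant. The theorem extends to Ball's classes in nonlinear elasticity. It identifies the Skyrme and Faddeev ground state energies with limits of infima over smooth maps. We also construct a finite Faddeev energy map on a cube that has no lift of finite Skyrme energy, answering a question of Auckly and Kapitanski. Convergence of the $2\times2$ minors in $L^2$ is left open.
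\end{abstract}

\section{Introduction}

To minimize a functional in a homotopy class one usually has to leave the smooth maps and admit every map of finite energy. It is then necessary to know how the larger class is related to the smaller one. The best answer is an approximation theorem, in a topology strong enough to carry the homotopy invariants to the limit. For Sobolev norms such theorems are part of a well developed theory, see \cite{Wh,Be2,HL}. Much less is known when the energy also contains minors of the derivative. The finite energy maps no longer form a linear space, even for a Euclidean target, and mollification destroys the cancellations that keep the minors small.

The Skyrme and Faddeev models are the standard examples. The fields are maps from a $3$-manifold to $S^3$ and to $S^2$ respectively, and finite energy means that $du$ and its $2\times2$ minors are square integrable. Esteban and M\"uller \cite{EM} proved that such maps from $\R^3$ to $S^3$ have integer degree. Auckly and Kapitanski \cite{AK3} extended Pontrjagin's invariants to the $S^2$-valued ones. They pointed out that their results would be easy consequences of a suitable theorem on smooth approximation, and they expected one to hold. Guerra, Lamy and Zemas \cite{GLZ} recently gave a shorter proof that the Hopf invariant is an integer. They too stress that the underlying degree theory, which goes back to \cite{Sv,EM,MQY}, is not obtained by approximation.

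Two earlier results come close. Bethuel's theorem \cite{Be1} approximates a finite Faddeev energy map in $W^{1,2}$. The minors then converge only in $L^1$, and the Hopf invariants of the approximating maps are not controlled. Mal\'y \cite{Ma} obtains strong convergence of minors, with a loss in the exponent, for maps that are already known to lie in the weak closure of the smooth maps in the sense of \cite{GMS}. That is not known for finite energy maps. One can also avoid the issue by working with a relaxed energy, as in \cite{GHY}.

In this paper we show that every finite energy map $u$, with values in any closed manifold, is the limit of smooth maps $u_k$ with
\[
du_k\to du\ \hbox{ in }L^2,\qquad \Lambda^2du_k\to\Lambda^2du\ \hbox{ in }L^{3/2},\qquad \Lambda^3du_k\to\Lambda^3du\ \hbox{ in }L^1 .
\]
This is Theorem \ref{main}. For the targets $S^2$ and $S^3$ the maps $u_k$ eventually have the invariants of $u$, and no smaller exponent than $3/2$ would force this. The proof covers all maps with $du\in L^p$ and $\Lambda^2du\in L^{p/(p-1)}$, $2\le p<3$. These are the exponents in Ball's existence theory for elasticity \cite{Ball}. We do not obtain convergence of $\Lambda^2du_k$ in $L^2$, so the strongest form of the approximation problem is not settled here.

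The proof rests on two filling lemmas, given in Section \ref{fill}. In both, the cost of filling is bounded by an area times a length. A cone gives no such bound, because a long thin set may have a large convex hull. Section \ref{approx} assembles the fillings, and Section \ref{inv} shows that the invariants pass to the limit.

Section \ref{lifts} settles a second question from \cite{AK3}. It was asked there whether a finite Faddeev energy map on a cube always lifts, through the Hopf fibration, to a map of finite Skyrme energy. The answer is no. We return to minimization in the last section.

\tableofcontents

\section{Review and examples}

\subsection{Finite energy maps}

The target $N$ is a closed submanifold of $\R^m$, or $\R^m$ itself, and $\Pi$ is the nearest point projection onto $N$. For an $\R^m$-valued Sobolev map $f$ we write $\Lambda^2df=(df^i\wedge df^j)_{i<j}$, define $\Lambda^3df$ similarly, and set
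\[
Jf=|\Lambda^2df|.
\]
On a surface $\int Jf$ is the area of $f$. On a $3$-manifold $\int(Jf)^{3/2}$ is conformally invariant. Up to the choice of units, the Skyrme energy ($N=S^3$) and the Faddeev energy ($N=S^2$) are both
\[
E(u)=\int |du|^2+(Ju)^2 .
\]

Fix $2\le p<3$ and $q=p/(p-1)$, so that $3/2<q\le p$. The finite energy case is $p=q=2$. We use the densities
\[
e(f)=|df|^p+(Jf)^q,\qquad c(f)=|df|^p+(Jf)^{3/2}.
\]
The letter $C$ denotes constants that depend only on $p$, $m$, the domain and the target. Since $Jf\le|df|^2$, we have pointwise
\begin{gather}
|\Lambda^3df|\le (Jf)^{3/2}\le|df|\,Jf\le e(f),\label{pt1}\\
|\Lambda^2d(w+f)-\Lambda^2dw|\le Jf+C|dw|\,|df|.\label{pt2}
\end{gather}

\begin{definition}
For a compact domain $X$, let $\A_p(X,N)$ be the set of $u\in W^{1,p}(X,N)$ with $e(u)\in L^1$. We say that $u_k\to u$ {\bf with minors} if
\[
\Delta(u_k,u):=\int_X|u_k-u|^p+|du_k-du|^p+|\Lambda^2du_k-\Lambda^2du|^{3/2}\ \longrightarrow\ 0 .
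\]
\end{definition}

This convergence is metrizable. By (\ref{pt1}) and Vitali's theorem it implies $\Lambda^3du_k\to\Lambda^3du$ in $L^1$. We will use two consequences of the chain rule and dominated convergence.

\smallskip
\noindent$\bullet$\ \ If $u$ takes values in $N$, $v_k\to u$ with minors, and $\sup\dist(v_k,N)\to0$, then $\Pi\circ v_k\to u$ with minors.

\noindent$\bullet$\ \ A Lipschitz map into $N$ is a limit with minors of smooth maps into $N$. One mollifies and applies $\Pi$; the derivatives stay bounded and converge in measure.

\subsection{The Pontrjagin-Hopf invariants}

Let $M$ be a closed, connected, oriented $3$-manifold, and let $\omega_{S^n}$ be the volume form of total mass one. The invariant of a finite energy map $u:M\to S^3$ is its degree $\int_Mu^*\omega_{S^3}$. For $S^2$-valued maps, view $S^3$ as the unit quaternions and $S^2$ as the imaginary ones. The following facts are proved in \cite{AK2} for smooth maps and in \cite[Sections 4 and 5]{AK3} in general.

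\begin{theorem}[Auckly, Kapitanski]\label{ak}
Every finite energy map $\vp:M\to S^2$ has a primary invariant in $H^2(M;\Z)$, which for smooth $\vp$ is the pull-back of the orientation class. It equals that of a smooth map $\psi$ if and only if $\vp=\Phi\psi\Phi^{-1}$ for some $\Phi\in W^{1,2}(M,S^3)$. One can choose $\Phi$ so that $\xi=\langle\Phi^{-1}d\Phi,\psi\rangle$ is coclosed, and $\Phi$ can be taken smooth if $\vp$ is smooth. For any $\Phi$ with $\xi$ coclosed, the secondary invariant is
\[
\Upsilon(\vp,\psi)=\int_M\Phi^*\omega_{S^3}\pmod{2m_\psi},
\]
where $m_\psi$ is the divisibility of the primary invariant. Two smooth maps are homotopic if and only if their invariants agree.
\end{theorem}

\noindent{\bf Example.} Let $u:\R^3\to N$ be smooth and constant outside the unit ball, and put $u_\rho(x)=u(x/\rho)$. Then
\[
\int|du_\rho|^2=\rho\int|du|^2,\qquad \int(Ju_\rho)^s=\rho^{3-2s}\int(Ju)^s .
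\]
Thus maps of any degree or Hopf invariant can converge to a constant in $W^{1,2}$, with minors tending to zero in $L^s$ for every $s<3/2$.

\section{Local fillings}\label{fill}

In this section all maps take values in $\R^m$.

\subsection{Filling loops}

We fill a loop with a disk whose Lipschitz constant and area are both as small as they can be, up to a constant factor. The tools are the ones used to compare geometric and combinatorial Dehn functions: deformation into a lattice \cite{FF} and van Kampen's lemma, see \cite{Br}.

\begin{lemma}\label{loop}
Let $\gamma:S^1\to\R^m$ be a Lipschitz loop of length $\ell$. Suppose that it is the trace of a $W^{1,2}$ map of the unit disk with area less than $A$. Then $\gamma$ has a Lipschitz extension $G$ to the disk, whose image has diameter at most $C\ell$, such that
\[
\int|dG|^p\le C\int_{S^1}|\gamma'|^p,\qquad \int(JG)^{3/2}\le CA\ell .
\]
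\end{lemma}

\pf A change of parameter costs no area. Indeed, let $\beta$ be a loop of constant speed $L$ on $[0,1]$, and let $\sigma_0,\sigma_1$ be nondecreasing Lipschitz maps of $[0,1]$ onto itself. The homotopy $\beta\circ((1-t)\sigma_0+t\sigma_1)$ has $J=0$, and its derivative is bounded by $CL(1+\sigma_0'+\sigma_1')$.

After using an outer annulus for such a homotopy we may assume that $\gamma$ has constant speed. It is now enough to find a null-homotopy with Lipschitz constant at most $C\ell$ and area at most $CA$, because then $J^{3/2}\le C\ell J$. If $A\ge\ell^2$ the cone will do. Otherwise set
\[
h=A/\ell,\qquad k=\ell/h=A/h^2>1 .
\]

{\it Step 1: a lattice loop.} Extend the given filling by $\gamma(x/|x|)$ outside the disk, mollify, restrict to the disk of radius $2$, and rescale. This gives a smooth map $F$ of the closed disk with area less than $A$. Its boundary loop $\gamma_0$ has length at most $2\ell$, and $|\gamma_0-\gamma|\le h$.

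For $\alpha\in[0,h]^m$ the hyperplanes $y_i\in\alpha_i+h\Z$ cut $\R^m$ into cubes. Let $Z$ be the union of the faces of codimension two. By the area formula, the average over $\alpha$ of the number of times that $\gamma_0$ meets a hyperplane is at most $C\ell/h$. The average number of points in $F^{-1}(Z)$ is at most $CA/h^2$. Fix $\alpha$ so that both numbers are at most $Ck$. By Sard's theorem we may also require that $\gamma_0$ and $F$ be transverse to all faces and that $\gamma_0$ start in the interior of a cube.

Let $Y$ be the graph that joins the centers of adjacent cubes. It is a deformation retract of $\R^m\setminus Z$. Under the retraction $\gamma_0$ is homotopic to the edge loop $\omega$ through the centers of the cubes that it visits. A small circle around a point of $F^{-1}(Z)$ corresponds to the boundary of a lattice square. Hence $\omega$ has at most $Ck$ edges, and in $\pi_1(Y)$ it is a product of at most $Ck$ conjugates of such boundaries.

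We join $\gamma$ to $\omega$ as follows. Whenever $\gamma_0$ crosses a hyperplane, insert into $\gamma$ a pause of duration $1/k$. Let $\omega$ run through the corresponding edge during this pause and rest at all other times. The total time is at most $C$, both speeds are at most $C\ell$, and the two loops stay within $Ch$ of each other. The linear homotopy between them has Lipschitz constant at most $C\ell$ and area at most $Ch\ell=CA$.

{\it Step 2: a short sequence of moves.} By van Kampen's lemma, $\omega$ is the image of the boundary circuit of a contractible planar complex with at most $Ck$ faces, each mapped to a lattice square. Every edge of this complex lies on a face or on the boundary circuit, so there are at most $Ck$ edges. Remove the faces one at a time, each with an edge on the current boundary. Then collapse the remaining tree to the base vertex, one edge at a time.

Record each boundary circuit by the list of the images of its vertices. A removal inserts or deletes at most two entries. We obtain lists $P_0,\dots,P_n$ of points of $\R^m$, with $n\le Ck$, that have the following properties. Each begins and ends with the base point $y$, and consecutive entries are at most $2h$ apart. The list $P_0$ describes $\omega$, and $P_n=(y,y)$. Each $P_{j+1}$ comes from $P_j$ by inserting or deleting one interior entry. We may assume $n\ge1$, since otherwise $\omega$ is constant.

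{\it Step 3: the homotopy.} Regard each entry of $P_0$, and each entry inserted later, as a separate token. Order the tokens so that every list is increasing. This is done by placing each new token immediately after its left neighbor. Number them $1,\dots,K$ in this order; then $K\le Ck$. Let $H(i,j)\in\R^m$ be the position of the last token of $P_j$ whose number is at most $i$. Cut each unit square of $[1,K]\times[0,n]$ along a diagonal and extend $H$ affinely to the triangles.

Suppose that the move from $P_j$ to $P_{j+1}$ inserts or deletes the token $i_1$, with neighbors $i_0<i_1<i_2$. Then $H(i,j)$ and $H(i,j+1)$ can differ only for $i_1\le i<i_2$, where they are the positions of $i_0$ and $i_1$. Therefore the values of $H$ at adjacent lattice points differ by at most $2h$. Moreover, in row $j$ only the square between the columns $i_2-1$ and $i_2$ can have more than two distinct values at its corners. All other squares of that row are mapped into segments. So the area of $H$ is at most $Cnh^2\le CA$. After rescaling the rectangle to the unit square, the Lipschitz constant is at most $Chk=C\ell$.

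The map $H$ equals $y$ on three sides and traces $\omega$, with pauses, on the fourth. Together with Step 1 and two changes of parameter it gives the required null-homotopy. \epf

\subsection{Filling spheres}

A sphere of small area is close to a tree, which can be built from the components of distance circles. This idea is due to Gromov \cite[Appendix 1]{Gr}; see also Guth \cite{Gu}. We move the sphere onto such a tree very slowly. Conformal invariance provides the room to do so.

\begin{lemma}\label{sphere}
Let $g:S^2\to\R^m$ be Lipschitz, with $\|dg\|_{L^p}<\lambda$ and $\|Jg\|_{L^{3/2}}<a$. Then $g$ has a Lipschitz extension $G$ to the unit ball such that
\[
\int|dG|^p\le C\lambda^p,\qquad \int(JG)^{3/2}\le C(a^{3/2}+a\lambda),\qquad \dist(G,g(S^2))\le C\sqrt a .
\]
\end{lemma}

\pf We may assume that $g$ is smooth. Indeed, a mollification $g'$ still satisfies the two strict inequalities. The linear homotopy from $g$ to $g'$, placed in a shell of thickness $\|g-g'\|_\infty$, has bounded derivative and hence arbitrarily small cost. We may also assume that $g$ is an embedding: replace it by $x\mapsto(g(x),\epsilon x)\in\R^{m+3}$ and project to $\R^m$ at the end.

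Let $\mathfrak h$ be the metric induced on $S^2$ by $g$, and let $b^2$ be its area. Then
\[
b\le C\sqrt a,\qquad b\le C\lambda .
\]
The $\mathfrak h$-distance between two points is at most the integral of $|dg|$ over a great circle through them. Taking $p$-th powers and averaging over all pairs, we find $x_0$ such that $r(x)=\dist_{\mathfrak h}(x_0,x)$ satisfies
\begin{equation}\label{rp}
\int_{S^2}r^p\le C\lambda^p .
\end{equation}
Here, and in the other norms below, $S^2$ has the round metric. Note that $|dr|\le|dg|$.

{\it Step 1: the tree.} By the coarea formula, for each $k\ge1$ there is $t_k\in((k-1)b,kb)$ such that $\{r=t_k\}$ has $\mathfrak h$-length at most $b$. Let $U$ be a component of $\{r>t_k\}$. Its complement is connected, since it consists of the connected set $\{r\le t_k\}$ and of other components attached to that set. Two closed connected sets that cover $S^2$ have connected intersection. Hence $\partial U$ is connected, and so its $\mathfrak h$-diameter is at most $b$.

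Choose a point $z(U)\in\partial U$. A shortest path from $x\in U$ to $x_0$ reaches $\partial U$ after length $r(x)-t_k$. Therefore
\begin{equation}\label{near}
|g(x)-g(z(U))|\le r(x)-t_k+b\qquad(x\in U).
\end{equation}
Put $y_0=g(x_0)$. If $r(x)>t_k$, put $y_k(x)=g(z(U))$, where $U$ is the component of $\{r>t_k\}$ containing $x$. For $k\ge2$ the points $x$ and $z(U)$ lie in the same component of $\{r>t_{k-1}\}$. So (\ref{near}) gives $|y_k(x)-y_{k-1}(x)|\le3b$, and this is also clear for $k=1$.

Let $\zeta(s)=\max(0,\min(s,1))$. For $0\le\tau\le r(x)$ define
\[
\Gamma(x,\tau)=y_0+\sum_{1\le k\le\tau/b}\zeta(\tau/b-k)\,\bigl(y_k(x)-y_{k-1}(x)\bigr).
\]
If $kb\le\tau$, then $r(x)>t_k$, so $y_k$ is defined and constant near $x$. Consequently, near every point of its domain, {\it $\Gamma$ is a $3$-Lipschitz function of $\tau$ alone.} We have $\Gamma=y_0$ for $\tau\le b$. For $kb\le\tau\le(k+1)b$, the point $\Gamma(x,\tau)$ lies on the segment from $y_{k-1}(x)$ to $y_k(x)$. Hence $\Gamma$ stays within $3b$ of $g(S^2)$. The map $g_1(x)=\Gamma(x,r(x))$ is $3$-Lipschitz for $\mathfrak h$, and $|g_1-g|\le6b$ by (\ref{near}).

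{\it Step 2: the homotopy.} For $T\ge1$ define a Lipschitz map on $S^2\times[0,\infty)$ by
\[
H(x,t)=\begin{cases}
(1-t/T)\,g(x)+(t/T)\,g_1(x),&0\le t\le T,\\
\Gamma\bigl(x,(T+1-t)\,r(x)\bigr),&T\le t\le T+1,\\
y_0,&t\ge T+1 .
\end{cases}
\]
It stays within $6b$ of $g(S^2)$. For $T\le t\le T+1$ it factors locally through a real function, so $JH=0$ there, and $|dH|\le3(|dg|+r)$.

For $t\le T$ the map $H(\cdot,t)$ is $3$-Lipschitz for $\mathfrak h$. Its derivative is therefore at most $3|dg|$, and its area element is at most $9Jg$. Since $|\partial_tH|\le6b/T$, we get
\[
JH\le 9Jg+Cb\,|dg|/T .
\]
It follows that
\begin{equation}\label{cost}
\int_{S^2\times[0,\infty)}(JH)^{3/2}\le C\left(Ta^{3/2}+T^{-1/2}a^{3/4}\lambda^{3/2}\right).
\end{equation}
By (\ref{rp}) and $b\le C\lambda$, we also have $\int_{S^2\times\{t\}}|dH|^p\le C\lambda^p$ for almost every $t$.

Now take $T=1+\lambda/\sqrt a$. The right side of (\ref{cost}) is then at most $C(a^{3/2}+a\lambda)$. Set $G(e^{-t}x)=H(x,t)$. This change of variables is conformal, so $\int(JG)^{3/2}=\int(JH)^{3/2}$. Finally, since $p<3$,
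\[
\int|dG|^p=\int_0^\infty e^{-(3-p)t}\int_{S^2\times\{t\}}|dH|^p\;dt\le C\lambda^p
\]
independently of $T$. \epf

\section{Approximation by smooth maps}\label{approx}

Like the approximation theorems in \cite{Be2,HL}, the proof keeps the map almost unchanged on the skeleton of a fine decomposition and fills in the cells. We use the same scheme twice, first in dimension two and then in dimension three.

\subsection{Subtracting a Lipschitz map}

The filling lemmas lose a constant factor. To get strong convergence we apply them only to maps of small total energy.

Let $X$ be a plane triangle or a closed $3$-manifold, let $n=\dim X$, and let $u\in\A_p(X,N)$. Fix $0<\eta<1$. By the Lusin property of Sobolev functions \cite[Section 6.6]{EG}, there are a compact set $K\subset X$ and a Lipschitz map $w:X\to\R^m$ such that
\[
u=w\ \hbox{ on }K,\qquad\int_{X\setminus K}e(u)<\eta .
\]
When $n=2$ we only consider maps that are Lipschitz near $\partial X$. In that case we add a smaller closed collar of $\partial X$ to $K$; the restriction of $u$ to $K$ is still Lipschitz, and $w$ is a Lipschitz extension of it.

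The function $e(u-w)$ is integrable, by (\ref{pt2}) and $q\le p$. It vanishes almost everywhere on $K$. Hence
\[
\epsilon(\rho):=\int_{\{\dist(\cdot,K)\le\rho\}}e(u-w)\ \longrightarrow\ 0\qquad(\rho\to0).
\]

For small $\rho$ we use closed cells $Q$ of diameter at most $\rho$, each of which is $C$-bilipschitz to a ball of radius $\rho$. For $n=2$ they are those squares of a grid that meet $X\setminus K$. For $n=3$ they are the simplices of a triangulation. There are at most $C\rho^{-n}$ of them. Put $w_Q=w$ if $Q$ meets $K$, and $w_Q=0$ otherwise. Set
\[
f_Q=u-w_Q,\qquad E_Q=\int_Qe(f_Q)+\rho\int_{\partial Q}e(f_Q).
\]

\begin{lemma}\label{cells}
The cells can be chosen so that
\begin{equation}\label{sums}
\sum_{Q\cap K\ne\emptyset}E_Q\le C\epsilon(\rho),\qquad\sum_{Q\cap K=\emptyset}E_Q\le C\eta ,
\end{equation}
and so that the following holds. The restrictions of $u$ and $w$ to faces and edges are of class $W^{1,p}$, agree with the successive traces, and have the restrictions of $du$ and $dw$ as their derivatives. The restriction of $u$ to the $1$-skeleton is continuous.
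\end{lemma}

\pf This is the usual averaging argument \cite{Wh,HL}. Let $n=3$. Subdivide a fixed smooth triangulation into simplices of size comparable to $\rho$ and of finitely many shapes, and let $\Sigma^j$ be the $j$-skeleton. Embed $X$ in a Euclidean space, with nearest point projection $\pi$. For $\alpha$ in a fixed small ball, $T_\alpha(x)=\pi(x+\alpha)$ is a uniformly bilipschitz diffeomorphism of $X$. For each $x$ the map $\alpha\mapsto T_\alpha(x)$ is a submersion. Thus for Borel $\chi\ge0$,
\[
\int\Bigl(\int_{T_\alpha\Sigma^j}\chi\Bigr)\,d\alpha\le C\rho^{j-3}\int_X\chi .
\]
Apply this with $j=2$ to $e(u){\bf 1}_{X\setminus K}$ and to $e(u-w){\bf 1}_{\{\dist(\cdot,K)\le\rho\}}$. We obtain (\ref{sums}) for the triangulation moved by $T_\alpha$, for a set of $\alpha$ of positive measure.

Next apply it, for every $j$, to $\sum_i(|u_i-u|^p+|du_i-du|^p)$, where the $u_i$ are smooth $\R^m$-valued maps converging rapidly to $u$. Do the same for $w$. For almost every $\alpha$ the smooth maps converge in $W^{1,p}$ on every simplex, and this gives the remaining assertions. For $n=2$ use translations of the grid in place of $T_\alpha$. \epf

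\begin{lemma}\label{glue}
Suppose that for each small $\rho$ we have a Lipschitz map $v_\rho:X\to\R^m$, equal to $u$ outside the cells and to $w_Q+G_Q$ on each cell $Q$, where
\begin{equation}\label{cell}
\int_Qc(G_Q)\le CE_Q+\rho^{n+1},\qquad\int_{\partial Q}|v_\rho-u|^p\le\rho^n .
\end{equation}
Then $\limsup_{\rho\to0}\Delta(v_\rho,u)\le C\eta$, with $C$ independent of $w$.
\end{lemma}

\pf On the cells that miss $K$ we have $u=f_Q$ and $v_\rho=G_Q$. By (\ref{pt1}), (\ref{sums}) and (\ref{cell}), the integrals of $c(u)$ and $c(v_\rho)$ over their union are at most $C\eta+C\rho$.

Over the cells that meet $K$, the total integrals of $c(f_Q)$ and $c(G_Q)$ tend to zero with $\rho$. On these cells $dv_\rho-du=dG_Q-df_Q$, and by (\ref{pt2})
\[
|\Lambda^2dv_\rho-\Lambda^2du|\le JG_Q+Jf_Q+C\|dw\|_\infty\bigl(|dG_Q|+|df_Q|\bigr).
\]
Since $w$ is fixed and $p>3/2$, their contribution to the two derivative terms of $\Delta$ tends to zero. The remaining term tends to zero by the Poincar\'e inequality
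\[
\int_Q|v_\rho-u|^p\le C\rho^p\int_Q|dv_\rho-du|^p+C\rho\int_{\partial Q}|v_\rho-u|^p .
\]
\epf

\subsection{Maps on the $2$-skeleton}

\begin{proposition}\label{two}
Let $\Sigma$ be the $2$-skeleton of a triangulated closed $3$-manifold. Let $u:\Sigma\to N$ belong to $\A_p$ on each face, with traces given by one continuous $W^{1,p}$ map on the $1$-skeleton. Then there are Lipschitz maps $g_j:\Sigma\to N$ that converge to $u$ with minors on each face.
\end{proposition}

\pf We first make $u$ Lipschitz near the edges. Identify a face with a plane triangle $X$ centered at $0$, and write its points as $s\theta$ with $\theta\in\partial X$ and $0\le s\le1$. Replace $u$ by $u(s\theta/(1-\tau))$ for $s\le1-\tau$ and by $u(\theta)$ for $s\ge1-\tau$. On the collar $J=0$, so these maps converge to $u$ with minors as $\tau\to0$.

Fix $\tau$. Take Lipschitz maps $\gamma_i$ on the $1$-skeleton that converge to $u$ in $W^{1,p}$, and hence uniformly. On the collar replace $u(\theta)$ by
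\[
u(\theta)+\chi(s)\bigl(\gamma_i(\theta)-u(\theta)\bigr),
\]
where the cut-off $\chi$ vanishes at $1-\tau$ and equals $1$ near $1$. These maps converge in $W^{1,p}$. Their area elements are at most $C_\tau\|\gamma_i-u\|_\infty(|\gamma_i'|+|u'|)$, which tends to zero in $L^p$. After applying $\Pi$ we have maps of class $\A_p$ that are Lipschitz near the edges and agree along them.

It remains to approximate such a map $u$ on one triangle $X$ without changing it near $\partial X$. Choose $\eta$, $K$, $w$ and the squares as above. On each edge of a square, replace $u$ by a Lipschitz path with the same endpoints that is close to it in $W^{1,p}$. Edges contained in $K$ are left alone. Call the result $\gamma$.

The loop $\gamma-w_Q$ on $\partial Q$ is filled by $f_Q$ together with a linear homotopy. The area of this homotopy is as small as we please. By H\"older's inequality,
\[
\int_QJf_Q\le C\rho^2(E_Q/\rho^2)^{1/q},\qquad\hbox{length}\,(f_Q|_{\partial Q})\le C\rho\,(E_Q/\rho^2)^{1/p}.
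\]
The product of these two bounds is $C\rho E_Q$. Rescaled to $Q$, Lemma \ref{loop} gives an extension $G_Q$ of $\gamma-w_Q$ with
\[
\int_Q|dG_Q|^p\le C\rho\int_{\partial Q}|(\gamma-w_Q)'|^p,\qquad\int_Q(JG_Q)^{3/2}\le CA\ell/\rho .
\]
So (\ref{cell}) holds once $\gamma$ is close enough to $u$.

Let $v_\rho=w_Q+G_Q$ on the squares and $v_\rho=u=w$ elsewhere. This map is Lipschitz. It takes values in $N$ at the vertices, and its oscillation on $Q$ is at most $C\ell+C\rho\|dw\|_\infty$. As $p\ge2$, the length bound and (\ref{sums}) give
\[
\limsup_{\rho\to0}\ \sup\dist(v_\rho,N)\le C\eta^{1/p}.
\]
Apply Lemma \ref{glue}, let $\eta\to0$ with $\rho$ sufficiently small for each $\eta$, and compose with $\Pi$. \epf

\subsection{Maps on $3$-manifolds}

\begin{theorem}\label{main}
Let $M$ be a compact Riemannian $3$-manifold, with or without boundary, or a cube. Let $N$ be a closed submanifold of $\R^m$ or $\R^m$ itself, and let $2\le p<3$. If $u\in W^{1,p}(M,N)$ and $\Lambda^2du\in L^{p/(p-1)}$, then there are smooth maps $u_k:M\to N$ with
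\[
u_k\to u\ \hbox{ in }W^{1,p},\qquad \Lambda^2du_k\to\Lambda^2du\ \hbox{ in }L^{3/2},\qquad \Lambda^3du_k\to\Lambda^3du\ \hbox{ in }L^1 .
\]
In particular this holds, with $p=2$, for every map of finite Skyrme or Faddeev energy.
\end{theorem}

\pf By reflection we extend $u$ to the double of $M$, or to a torus if $M$ is a cube. So we may assume that $M$ is closed. Choose $\eta$, $K$, $w$ and the triangulation of Lemma \ref{cells}.

Identify a simplex $Q$ with the unit ball, and let $\tilde f$ be the map on $S^2$ that corresponds to $f_Q|_{\partial Q}$. By scaling, H\"older's inequality and (\ref{pt1}),
\begin{gather*}
\|d\tilde f\|_{L^p}\le C\rho\,(E_Q/\rho^3)^{1/p},\qquad
\|J\tilde f\|_{L^{3/2}}\le C\rho^2(E_Q/\rho^3)^{1/q},\\
\|J\tilde f\|_{L^{3/2}}^{3/2}\le CE_Q .
\end{gather*}
The product of the first two bounds is $CE_Q$, because $1/p+1/q=1$.

Let $g_j$ be the maps on the $2$-skeleton given by Proposition \ref{two}. Since $w_Q$ is Lipschitz, $g_j-w_Q\to f_Q$ with minors on $\partial Q$. For large $j$ we can therefore apply Lemma \ref{sphere} to $g_j-w_Q$, with $\lambda$ and $a$ as close as we please to $\|d\tilde f\|_{L^p}$ and $\|J\tilde f\|_{L^{3/2}}$. There are finitely many simplices, so one $j$ serves for all of them. Transferred back to $Q$, the extension $G_Q$ satisfies
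\[
\int_Qc(G_Q)\le C\bigl(\rho^{3-p}\lambda^p+a^{3/2}+a\lambda\bigr)\le CE_Q+\rho^4 .
\]
The second condition in (\ref{cell}) also holds for large $j$.

The maps $w_Q+G_Q$ all equal $g_j$ on the $2$-skeleton, so they define a Lipschitz map $v_\rho$ on $M$. On $Q$ it stays within $C\sqrt a+C\rho\|dw\|_\infty$ of $g_j(\partial Q)\subset N$. We can arrange that $a\le C\rho^{2-3/q}E_Q^{1/q}+\rho$. Since $q>3/2$, it follows from (\ref{sums}) that $\sup\dist(v_\rho,N)\to0$ as $\rho\to0$.

Now apply Lemma \ref{glue} and let $\eta\to0$. We obtain Lipschitz maps that converge to $u$ with minors and approach $N$ uniformly. Projecting them to $N$ and smoothing completes the proof. \epf

\begin{corollary}
Let $N$ be closed and let $u:\R^3\to N$ have finite energy. There are smooth maps $u_k:\R^3\to N$, each constant outside a compact set, such that $u_k\to u$ in $L^2_{loc}$, and $du_k$, $\Lambda^2du_k$, $\Lambda^3du_k$ converge to $du$, $\Lambda^2du$, $\Lambda^3du$ in $L^2(\R^3)$, $L^{3/2}(\R^3)$, $L^1(\R^3)$ respectively.
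\end{corollary}

\pf Take $p=2$. Given a small $\epsilon$, choose $R\ge1$ with $\int_{|x|>R}c(u)<\epsilon$. Choose a smooth $N$-valued $v$ on the ball of radius $2R$ with $\Delta(v,u)<\epsilon$ there. For some $R'\in(R,2R)$ the map $g(x)=v(R'x)$ on $S^2$ satisfies
\[
\|dg\|_{L^2}^2<C\epsilon/R,\qquad\|Jg\|_{L^{3/2}}^{3/2}<C\epsilon .
\]
Outside the ball of radius $R'$, replace $v$ by the homotopy $H$ of Lemma \ref{sphere}, with $T=1$ and $|x|=(1+t)R'$. By (\ref{cost}) and the estimate after it, the integral of $c$ over this region is at most $C\epsilon$. The new map stays within $C\epsilon^{1/3}$ of $N$. Project, smooth, and let $\epsilon\to0$. \epf

\section{Convergence of the invariants}\label{inv}

In this section $M$ is closed, connected and oriented. The next proposition applies to the sequences of Theorem \ref{main}. We state it for weak convergence, so that it will apply to minimizing sequences as well.

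\begin{proposition}\label{stable}
Let $N=S^2$ or $S^3$. Suppose that smooth maps $u_k:M\to N$ converge weakly in $W^{1,2}$ to $u$, and that the functions $(Ju_k)^{3/2}$ are uniformly integrable. Then $\Lambda^2du_k\to\Lambda^2du$ weakly in $L^{3/2}$. If $E(u)<\infty$, then $u_k$ has the same invariants as $u$ for all large $k$.
\end{proposition}

\pf The forms $du_k^i\wedge du_k^j=d(u_k^i\,du_k^j)$ converge as distributions and are bounded in $L^{3/2}$. This proves the first assertion. Note also that $u_k\to u$ in $L^s$ for every finite $s$.

Let $N=S^3$. As distributions,
\[
du_k^i\wedge du_k^j\wedge du_k^l=d(u_k^i\,du_k^j\wedge du_k^l)\ \longrightarrow\ d(u^i\,du^j\wedge du^l).
\]
The limit is $du^i\wedge du^j\wedge du^l$, because $u^i\in W^{1,2}$ and $du^j\wedge du^l$ is a closed $L^2$ form. By (\ref{pt1}) the sequence is uniformly integrable, so it converges weakly in $L^1$. This persists after multiplication by a component of $u_k$, which is bounded and converges in measure. Hence the integers $\int u_k^*\omega_{S^3}$ converge to $\int u^*\omega_{S^3}$, and eventually equal it.

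Let $N=S^2$, and write $\vp_k,\vp$ for $u_k,u$. It suffices to prove the assertion along a subsequence of any given subsequence. The forms $\vp_k^*\omega_{S^2}$ are bounded in $L^1$, so the primary invariants lie in a finite subset of $H^2(M;\Z)$. We may assume that they all equal that of a smooth map $\psi$. Write $\vp_k=\Phi_k\psi\Phi_k^{-1}$ with $\Phi_k$ smooth, and put $a_k=\Phi_k^{-1}d\Phi_k$ and $\xi_k=\langle a_k,\psi\rangle$. Then
\begin{gather}
[a_k,\psi]=\Phi_k^{-1}d\vp_k\,\Phi_k-d\psi,\qquad
d\xi_k=2\pi(\psi^*\omega_{S^2}-\vp_k^*\omega_{S^2}),\label{id1}\\
\Phi_k^*\omega_{S^3}=-\frac1{16\pi^2}\,\xi_k\wedge\hbox{Re}\,\bigl(\psi\,[a_k,\psi]\wedge[a_k,\psi]\bigr).\label{id2}
\end{gather}
The first identity comes from differentiating $\vp_k$. For the second, recall from \cite[Section 2.1.3]{AK3} that $d\langle v^{-1}dv,\psi\rangle=2\pi\psi^*\omega_{S^2}$ for a local lift $\psi=v^{-1}{\bf i}v$, and apply the same formula to the lift $v\Phi_k^{-1}$ of $\vp_k$. The identity (\ref{id2}) is pointwise algebra and is found in the same section. The first and third identities hold for $W^{1,2}$ intertwining maps too.

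Multiplying $\Phi_k$ on the right by $\cos\theta+\psi\sin\theta$, where $\theta:M\to\R/2\pi\Z$, adds $d\theta$ to $\xi_k$. We can thus arrange that $\xi_k$ is coclosed and that its harmonic part is bounded.

We claim that the $\xi_k$ are then precompact in $L^3$. The coexact part of $\xi_k$ is $\delta\mathcal G\,d\xi_k$, where $\mathcal G$ is the Green operator. The operator $\delta\mathcal G$ is bounded from $L^{3/2}$ to $W^{1,3/2}\subset L^3$, and it is compact from $L^\infty$ to $L^3$. By uniform integrability, $d\xi_k$ is the sum of a sequence bounded in $L^\infty$ and a sequence that is as small as we please in $L^{3/2}$. This proves the claim.

By (\ref{id1}), $|a_k|\le|\xi_k|+C(|d\vp_k|+|d\psi|)$. So along a subsequence $\Phi_k\to\Phi$ weakly in $W^{1,2}$ and almost everywhere, and $\xi_k\to\xi$ in $L^3$. In the limit $\vp=\Phi\psi\Phi^{-1}$, and $\xi=\langle\Phi^{-1}d\Phi,\psi\rangle$ is coclosed. By Theorem \ref{ak} the primary invariants agree.

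Substitute the first identity of (\ref{id1}) in the $2$-form on the right of (\ref{id2}). The result is $\vp_k\,d\vp_k\wedge d\vp_k$, plus terms that are at most linear in $d\vp_k$ and have bounded, almost everywhere convergent coefficients. It converges weakly in $L^{3/2}$ to the corresponding form for $\Phi$. Hence the integers $\deg\Phi_k$ converge to $\int\Phi^*\omega_{S^3}$. It follows that $\Upsilon(\vp_k,\psi)=\Upsilon(\vp,\psi)$ for large $k$. \epf

\section{A map with no finite energy lift}\label{lifts}

Here we view $S^3$ as the unit sphere in $\C^2$, and the Hopf map as $\sigma(z_1,z_2)=[z_1:z_2]$. A lift of $\vp$ is a map $u$ with $\sigma\circ u=\vp$. A circle in $\R^3$ has capacity zero. This allows an infinite flux of $\vp^*\omega_{S^2}$ to wind around it at finite cost, and every lift must record that flux.

\begin{theorem}\label{nolift}
On a cube $\Omega\subset\R^3$ there is a map $\vp:\Omega\to S^2$ of finite Faddeev energy, constant near $\partial\Omega$ and locally Lipschitz away from a circle, such that every lift $u\in W^{1,2}(\Omega,S^3)$ has infinite Skyrme energy.
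\end{theorem}

\pf Define a continuous map $U:[0,\infty)\times\R/2\pi\Z\to S^3$ by
\[
U(s,z)=\begin{cases}(\cos\pi s,\ e^{iz}\sin\pi s),&0\le s\le\frac12,\\
e^{iz}(-\cos\pi s,\ \sin\pi s),&\frac12\le s\le1,\end{cases}
\qquad U(s+1,z)=e^{iz}U(s,z).
\]
The map $\sigma\circ U$ is periodic in $s$, and hence Lipschitz. With the real inner product on $\C^2$, we have almost everywhere $|\partial_zU|\le s+1$ and
\begin{equation}\label{U}
|\partial_sU|=\pi,\qquad\langle\partial_sU,iU\rangle=\langle\partial_sU,\partial_zU\rangle=0,\qquad\langle\partial_zU,iU\rangle\ge s-1 .
\end{equation}

Take a closed solid torus in the interior of $\Omega$, with coordinates $x\in\R^2$, $r=|x|\le1/e$, and $z\in\R/2\pi\Z$. The Euclidean metric on it is comparable to the product metric. Put
\[
t=\log(1/r),\qquad s(r)=t^{1/3}-1 .
\]
Let $u_0=U(s(r),z)$ on the solid torus and $u_0=(1,0)$ elsewhere, and set $\vp=\sigma\circ u_0$. Then
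\[
|d\vp|\le C(1+|s'|),\qquad J\vp\le C|s'|,\qquad|du_0|\le C(1+s+|s'|),
\]
and
\[
\int_0^{1/e}s'(r)^2\,r\,dr=\frac19\int_1^\infty t^{-4/3}\,dt<\infty .
\]
Both maps are bounded and locally Lipschitz away from the core circle. So both are in $W^{1,2}$, and $E(\vp)<\infty$.

Any $W^{1,2}$ lift is the product of $u_0$ and a map in $W^{1,2}(\Omega,S^1)$. Since the cube is simply connected, $u=e^{i\theta}u_0$ with a real function $\theta\in W^{1,2}(\Omega)$, by \cite[Lemma 1]{BZ}. For almost every $x$ the function $\theta(x,\cdot)$ is absolutely continuous on the circle, so $\partial_z\theta$ has mean zero on it. By (\ref{U}), the function
\[
\xi=\langle\partial_zu,iu\rangle=\langle\partial_zU,iU\rangle+\partial_z\theta
\]
has mean at least $s-1$. Thus $\int\xi^2\,dz\ge2\pi(s-1)^2$ when $s\ge1$.

The vectors $iu$ and $\nu=e^{i\theta}\partial_sU/\pi$ are orthonormal. By (\ref{U}), $\langle\partial_ru,\nu\rangle=\pi s'$ and $\langle\partial_zu,\nu\rangle=0$. Projecting onto the plane that they span gives $|\partial_ru\wedge\partial_zu|\ge\pi|s'|\,|\xi|$. Therefore
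\[
C\int_\Omega(Ju)^2\ \ge\ \int_{\{s\ge1\}}(s-1)^2s'(r)^2\,r\,dr=\frac19\int_8^\infty(t^{1/3}-2)^2\,t^{-4/3}\,dt=\infty .
\]
\epf

\begin{remark}
Lin and Yang \cite{LY} deduced integrality of the Hopf invariant by applying \cite{EM} to a lift. It was observed in \cite{AK3} that their lift had not been shown to have finite Skyrme energy. Extending our $\vp$ to $\R^3$ by a constant shows that no other choice of lift removes this difficulty.
\end{remark}

\section{Conclusion and applications}

Let $M$ be closed, connected and oriented. For the sequence in Theorem \ref{main}, $u_k^*\omega\to u^*\omega$ in $L^1$ for every smooth form $\omega$ on a closed target $N$. So pull-back by a finite energy map commutes with $d$. Likewise $\int_Mu^*\omega$ is an integer whenever $\omega$ is a closed $3$-form with integral periods. By Proposition \ref{stable}, the Pontrjagin-Hopf invariants of a finite energy map are those of all smooth maps sufficiently close to it with minors. This is the explanation of the integrality theorems that was anticipated in \cite{AK3}.

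The theorem also describes the ground states in terms of smooth maps alone. For $L>0$ let
\[
W_L(t)=\begin{cases}t^2,&0\le t\le L,\\ \frac43L^{1/2}t^{3/2}-\frac13L^2,&t\ge L,\end{cases}
\qquad E_L(u)=\int_M|du|^2+W_L(Ju).
\]
The function $W_L$ is convex and increasing. It increases to $t^2$ as $L\to\infty$, and $W_L(t)\ge L^{1/2}t^{3/2}$ for $t\ge L$. By the example in Section 2, a truncation growing like a power below $3/2$ would not see the degree or the Hopf invariant.

\begin{theorem}
Let $N=S^2$ or $S^3$, and fix a homotopy class of maps $M\to N$. Let $I$ be the infimum of $E$ over all finite energy maps with the invariants of this class. Let $I_L$ be the infimum of $E_L$ over the smooth maps in the class. Then $I_L$ increases to $I$ as $L\to\infty$.

Moreover, suppose that $L_k\to\infty$ and that $u_k$ are smooth maps in the class with $E_{L_k}(u_k)-I_{L_k}\to0$. Then a subsequence converges strongly in $W^{1,2}$ to a map that attains $I$.
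\end{theorem}

\pf Let $u$ have finite energy and the given invariants. By Proposition \ref{stable}, the approximating maps of Theorem \ref{main} eventually belong to the class. Since $E_L$ is continuous under convergence with minors, $I_L\le E_L(u)\le E(u)$. Thus $I_L\le I$.

Now take $u_k$ as in the statement. For $L\le L_k$ we have
\[
\int_{\{Ju_k>L\}}(Ju_k)^{3/2}\le L^{-1/2}E_{L_k}(u_k).
\]
Hence the functions $(Ju_k)^{3/2}$ are uniformly integrable. Along a subsequence $u_k\to u$ weakly in $W^{1,2}$, and the minors converge weakly in $L^{3/2}$. By convexity, $\int W_L(Ju)\le\liminf\int W_{L_k}(Ju_k)$ for each $L$. Letting $L\to\infty$ and adding the Dirichlet terms gives
\[
E(u)\le\lim_{L\to\infty}I_L\le I .
\]
By Proposition \ref{stable} the map $u$ has the given invariants, so equality holds throughout. Both terms of the energy are lower semicontinuous along the sequence, so each of them converges. In particular $\|du_k\|_{L^2}\to\|du\|_{L^2}$, and the convergence is strong. \epf

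The existence of minimizers is due to Auckly and Kapitanski \cite{AK1,AK2,AK3}. The new point is that their energy is the limit of the numbers $I_L$.

We have not shown that $I$ is the infimum of $E$ itself over smooth maps. That would follow from convergence of the minors in $L^2$. Our proof stops at $3/2$ because the long cylinder in Lemma \ref{sphere} cannot be placed in a ball at bounded cost for any larger exponent. We also note that for Lie groups of higher rank the Skyrme functional of \cite{AK1} controls only the commutator $u^{-1}du\wedge u^{-1}du$, and not all the minors. Theorem \ref{main} does not cover that larger class of maps.

\end{document}
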